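\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\fm{\mathfrak m}
\newcommand\fr{\mathfrak r}
\newcommand\oM{\overline M}
\newcommand\sN{\mathsf N}
\newcommand\sR{\mathsf R}
\newcommand\Ntor{\mathsf N^{\mathrm{tor}}}
\newcommand\ct{\mathrm{ct}}
\newcommand\out{\mathrm{out}}
\newcommand\pt{\mathrm{pt}}
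\newcommand\virt{\mathrm{virt}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Aut{\operatorname{Aut}}

\title{The quantum tropical vertex from curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau has proved that the Hamiltonians of a two-dimensional quantum scattering diagram are series of $\lambda_g$-integrals over spaces of stable log maps to a log Calabi-Yau surface. We give a short proof of this theorem, orbifold case included, by working over the moduli space of curves of compact type.

The proof has a single degeneration, along a smooth divisor. It assumes no tropical correspondence theorem and no multiple cover formula, and it uses no virtual localization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Statements of results}

The purpose of this paper is to simplify the proof of the main theorem of \cite{Bou20}, which reads informally as follows.

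\begin{thm}[Bousseau]\label{thm_intro}
Complete a finite set of incoming rays carrying quantum dilogarithms to a consistent quantum scattering diagram, and set $q=e^{i\hbar}$. The outgoing Hamiltonians are then the all-genus series of $\lambda_g$-integrals counting curves which meet the boundary of a log Calabi-Yau surface at a single point.
\end{thm}

The exact statement is Theorem \ref{thm_main}. It contains both \cite[Theorem 3.1]{Bou20} and its orbifold generalization \cite[Theorem 3.2]{Bou20}.

\subsection*{Context and motivations}

\subsubsection*{\textbf{GPS}}
Scattering diagrams go back to Kontsevich and Soibelman \cite{KS06}. The genus zero case of Theorem \ref{thm_intro} is due to Gross, Pandharipande and Siebert \cite{GPS10}. They pass from the log Calabi-Yau surface to a toric surface, from there to tropical curves, and from there to scattering diagrams. Filippini and Stoppa \cite{FS15} quantized the last step.

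\subsubsection*{\textbf{Higher genus GPS}}
The first two steps are much longer in \cite{Bou20}. The first uses the decomposition formula of \cite{ACGS20}, a classification of rigid tropical curves and a gluing theorem. It also needs the multiple cover formula of Bryan and Pandharipande \cite{BP05}, and an orbifold version obtained by localization and Hurwitz-Hodge integrals. The second is imported from the refined correspondence theorem of \cite{Bou19}, which rests on another degeneration and another gluing theorem.

\subsubsection*{\textbf{DR}}
Ranganathan and Urundolil Kumaran \cite{RU24} showed that log Gromov-Witten cycles of toric varieties are products of double ramification cycles and piecewise polynomials. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU24} used this to recover and extend formulas of \cite{Bou19}. They keep the degeneration of the toric surface, and evaluate its vertices through the double ramification integrals of Buryak and Rossi \cite{BR21}. These works are the closest to our Section \ref{sec_toric}.

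\subsection*{Comments on the proof of Theorem \ref{thm_intro}}

We keep the three steps of \cite{GPS10}, and restrict from the start to curves of compact type, the only ones seen by $\lambda_g$. There are three simplifications.

\begin{enumerate}
\item \emph{The toric surface is not degenerated.} Its space of maps is the zero locus of an Abel-Jacobi section. The point conditions are pulled back from a toric variety, and moving the point to a torus fixed point turns them into a sum of boundary strata of the moduli space of curves. This sum is the tropical count. No stable log maps are glued, since over a stratum the Jacobian is simply a product.

\item \emph{No multiple cover integral is computed.} We leave these integrals as unknowns and apply the degeneration formula to one test surface, where the curves are the graphs of the polynomials dividing $(1-\eta)^r$. Only two of them contribute. The resulting identity $\exp(\cdots)=1+t$ gives all the unknowns, for every genus, degree and orbifold order.

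\item \emph{The remaining degeneration is along a smooth divisor.} A conservation law on trees keeps curves of compact type away from the corners of the boundary, so that Li's formula applies.
\end{enumerate}

Besides the foundations of log and orbifold Gromov-Witten theory, we use Li's formula (Theorem \ref{thm_li}), Hain's formula (recalled in Lemma \ref{lem_vertex}), and the classical facts $\int_{\oM_{1,1}}\lambda_1=1/24$ and $\lambda_g^2=0$ for $g>0$ \cite{Mum83}. No result of \cite{Bou19} or \cite{Bou20} is assumed.

Several ideas are borrowed. Lemma \ref{lem_aj} is the compact type case of a construction of \cite{MW20,RU24}, and the move to a fixed point is in the spirit of \cite{FS97}. Finding the vertex function from a count with four legs is a device of \cite{Par17,Bou19}, and its value is also the theorem of \cite{BR21}. Lemma \ref{lem_corner} is a version of \cite[Proposition 4.2]{GPS10} and \cite[Proposition 11]{Bou19}, and its use together with the vanishing of $\lambda_g$ is Bousseau's; we prove it by the tropical Menelaus relation \cite{Mik17}. In genus zero, (2) resembles the way a wall-crossing function is read off from two holomorphic discs in \cite{Aur07}. Section \ref{sec_tropical} is a condensed form of the argument of \cite{GPS10,FS15}.

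\subsection*{Plan of the paper}
Sections \ref{sec_scattering} and \ref{sec_cy} define the two sides of the theorem, which is stated in Section \ref{sec_main}. Section \ref{sec_toric} computes the toric invariants. Section \ref{sec_deg} treats the degeneration and the multiple covers. Section \ref{sec_tropical} relates the toric invariants to scattering, and Section \ref{sec_end} concludes. We work over $\C$, and Chow groups have rational coefficients.

\section{Scattering}\label{sec_scattering}

This Section fixes the algebraic conventions, which agree with those of \cite{Bou20}.

\subsection{Quantum torus}
Let $M=\Z^2$ and $M_\R=\R^2$, with determinant form $\langle-,-\rangle$. Put $q=e^{i\hbar}$. The quantum torus is the $\C(\!(\hbar)\!)$-algebra with basis $\hat z^a$, $a\in M$, and product $\hat z^a\hat z^b=q^{\langle a,b\rangle/2}\hat z^{a+b}$. The elements $e_a\coloneqq-i\hat z^a$ satisfy
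\begin{equation}\label{eq_bracket}
[e_a,e_b]=2\sin\left(\frac{\langle a,b\rangle\hbar}{2}\right)e_{a+b}\,.
\end{equation}

\subsection{Scattering diagrams}
Let $R$ be a complete local $\C(\!(\hbar)\!)$-algebra with maximal ideal $\fm_R$. For $m\in M$ primitive, a \emph{Hamiltonian of direction $m$} is an $\fm_R$-adically convergent sum $\hat H=\sum_{\ell\geqslant1}a_\ell e_{\ell m}$ with $a_\ell\in\fm_R$. It may be placed on the \emph{incoming} ray $-\R_{\geqslant0}m$ or on the \emph{outgoing} ray $\R_{\geqslant0}m$. A \emph{scattering diagram} is a collection of such rays, finite modulo each power of $\fm_R$.

A path crossing a ray with velocity $v$ picks up conjugation by $\exp(\pm\hat H)$, with the sign of $\langle m,v\rangle$. Later crossings are composed on the left. The diagram is \emph{consistent} if a loop around the origin gives the identity.

A diagram of incoming rays has a unique consistent completion with one outgoing ray in each direction \cite{KS06,GPS10,FS15}. Indeed, at each order in $\fm_R$ the defect is a combination of the $e_a$ with $a\neq0$, and each term is cancelled by a unique correction on $\R_{\geqslant0}a$. By uniqueness, completion commutes with continuous local homomorphisms of $R$.

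\section{Gromov-Witten theory of log Calabi-Yau surfaces}\label{sec_cy}

In this Section we define the invariants and explain why curves of compact type suffice to compute them.

\subsection{Log Calabi-Yau surfaces}
Fix primitive vectors $\fm=(m_1,\dots,m_n)$ in $M$ and positive integers $\fr=(r_1,\dots,r_n)$. Let $P_\fr$ be the set of $p\in\NN^n$ such that $r_j$ divides $p_j$ for all $j$ and $\sum_jp_jm_j\neq0$. For $p\in P_\fr$, write
\[\sum_jp_jm_j=\ell_pm_p\,,\qquad \ell_p\geqslant1\,,\quad m_p\text{ primitive}.\]

Let $X$ be a smooth projective toric surface whose fan in $M_\R$ contains the rays through $-m_1,\dots,-m_n,m_p$. Call the corresponding divisors $D_1,\dots,D_n,D_\out$; some of them may coincide. Let $D$ be their union, and $B$ the union of all other toric divisors. Refining the fan does not change the invariants below \cite{AW18}, so we assume that distinct components of $D$ are disjoint.

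Choose distinct points $b_j\in D_j\setminus B$, and let $Y$ be the blow-up of $X$ along the subschemes $r_jb_j\subset D_j$. Its $A_{r_j-1}$-singularities are regarded as smooth orbifold points. The reduced exceptional curve $E_j$ has $E_j^2=-1/r_j$ and appears with multiplicity $r_j$ in the pullback of $D_j$. The strict transform $\partial Y$ of $D\cup B$ is anticanonical, misses the orbifold points, and defines the log structure of $Y$.

\subsection{Log Gromov-Witten invariants}
Let $\beta_p$ be the curve class of degree $p_j/r_j$ on $E_j$, of degree $\ell_p$ on the strict transform of $D_\out$, and of degree zero on the rest of $\partial Y$. Let $\oM_{g,p}(Y)$ be the stack of genus $g$ stable log maps of class $\beta_p$ with a single marked point, of contact order $\ell_pm_p$ \cite{GS13,Che14,AC14,AGV08}. It is proper, of virtual dimension $g$. Set
\[N_{g,p}\coloneqq\int_{[\oM_{g,p}(Y)]^\virt}(-1)^g\lambda_g\,,\qquad
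\sN_p\coloneqq\sum_{g\geqslant0}N_{g,p}\,\hbar^{2g-1}\,.\]

\subsection{Curves of compact type}
A nodal curve is of \emph{compact type} if its dual graph is a tree. Stable curves of this kind form an open substack $M^\ct_{g,k}\subset\oM_{g,k}$. When $2g-2+k\leqslant0$, we take both to be a point.

\begin{lem}\label{lem_ct}
Let $\overline\cM$ be a proper Deligne-Mumford stack carrying a family of $k$-pointed nodal curves of genus $g$, and let $\gamma$ be a cycle class on it. The compact type locus $\cM\subset\overline\cM$ is proper over $M^\ct_{g,k}$, and $\int_\gamma\lambda_g$ depends only on the pushforward of $\gamma|_\cM$ to $M^\ct_{g,k}$.
\end{lem}

\begin{proof}
The locus $\cM$ is the preimage of $M^\ct_{g,k}$ under stabilization, and $\lambda_g$ is pulled back from $\oM_{g,k}$. A class on $\oM_{g,k}$ which vanishes on $M^\ct_{g,k}$ is pushed forward from $\oM_{g-1,k+2}$. There the residue at the node gives the Hodge bundle a trivial quotient, so $\lambda_g=0$.
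\end{proof}

\section{Main result}\label{sec_main}

Take $R=\C(\!(\hbar)\!)[\![t_1,\dots,t_n]\!]$. Let $\hat{\mathfrak D}_{\fm,\fr}$ consist of the incoming rays $-\R_{\geqslant0}m_j$ with Hamiltonians
\begin{equation}\label{eq_in}
\sum_{\ell\geqslant1}\frac{(-1)^{\ell-1}}{\ell}\,
\frac{t_j^{r_j\ell}\,\hat z^{r_j\ell m_j}}{q^{r_j\ell/2}-q^{-r_j\ell/2}}
=\sum_{\ell\geqslant1}\frac{(-1)^{\ell-1}}{2\ell\sin(r_j\ell\hbar/2)}\,t_j^{r_j\ell}\,e_{r_j\ell m_j}\,.
\end{equation}

\begin{thm}\label{thm_main}
For all $\fm$ and $\fr$ and every primitive $m\in M$, the outgoing ray $\R_{\geqslant0}m$ of the consistent completion of $\hat{\mathfrak D}_{\fm,\fr}$ carries the Hamiltonian
\[\hat H_m=-\frac i\hbar\sum_{\substack{p\in P_\fr\\ m_p=m}}
\Big(\sum_{g\geqslant0}N_{g,p}\,\hbar^{2g}\Big)\,t_1^{p_1}\cdots t_n^{p_n}\,\hat z^{\ell_pm}\,.\]
\end{thm}

The proof occupies Sections \ref{sec_toric} to \ref{sec_end}.

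\section{Gromov-Witten theory of toric surfaces}\label{sec_toric}

In this Section we compute the toric invariants by intersection theory on $M^\ct_{g,s+1}$.

\subsection{Tree formula: statement}\label{sec_trees}
Let $w=(w_1,\dots,w_s)$ be non-zero vectors in $M$, of divisibilities $|w_k|$. Choose $\theta\in\R^s$ with coordinates linearly independent over $\Q$. For non-empty $I\subset\{1,\dots,s\}$, put
\[w_I\coloneqq\sum_{k\in I}w_k\,,\qquad
L_I\coloneqq\Big\{y\in M_\R:\langle y,w_I\rangle=\sum_{k\in I}\theta_k\Big\}\,.\]
Thus $L_I$ is a line directed by $w_I$, or is empty if $w_I=0$.

\begin{lem}\label{lem_generic}
If $J\neq K$ and $y\in L_J\cap L_K$, then $\langle w_J,w_K\rangle\neq0$. If moreover $J$ and $K$ are disjoint, then $y\in L_I$ exactly for $I=J$, $K$, $J\sqcup K$.
\end{lem}

\begin{proof}
Consider the $\Q$-span of the indicator vectors of the sets $I$ with $y\in L_I$. Its elements $c$ satisfy $\sum c_k\theta_k=\langle y,\sum c_kw_k\rangle$, so $c\mapsto\sum c_kw_k$ embeds it in $\Q^2$. The indicator vectors of $J$ and $K$ are therefore a basis.
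\end{proof}

A \emph{$\theta$-tree on $I$} is a trivalent metric tree with legs labelled by $I\sqcup\{0\}$, oriented towards the leg $0$, and mapped to $M_\R$ so that:
\begin{itemize}
\item an edge or leg with the set of labels $J\subset I$ upstream has velocity $w_J$;
\item the leg $k\in I$ lies in $L_{\{k\}}$.
\end{itemize}
For $I=\{k\}$, the only $\theta$-tree is the line $L_{\{k\}}$, with no vertex. By induction, the edge attached to $J$ lies in $L_J$. A vertex $v$ where $J$ and $K$ merge thus lies at $L_J\cap L_K$, and we put $d_v\coloneqq|\langle w_J,w_K\rangle|$. The \emph{weight} of the tree is $\prod_v2\sin(d_v\hbar/2)$.

Now put $u_k\coloneqq-w_k$ and $u_0\coloneqq\sum_kw_k$, and assume $u_0\neq0$. In this Section, $X$ is any smooth projective toric surface whose fan contains the rays through $u_0,\dots,u_s$. Let $\oM_{g,w}(X)$ be the stack of genus $g$ stable log maps to $X$, for its toric log structure, with marked points $x_0,\dots,x_s$ of contact orders $u_0,\dots,u_s$. Let $\ev_k$ be the evaluation at $x_k$, with values in the corresponding toric divisor. Set
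\[\Ntor(w)\coloneqq\sum_{g\geqslant0}\hbar^{2g-1+s}
\int_{[\oM_{g,w}(X)]^\virt}(-1)^g\lambda_g\prod_{k=1}^s|w_k|\ev_k^*(\pt)\,.\]

\begin{prop}\label{prop_toric}
The series $\Ntor(w)$ is the sum of the weights of the $\theta$-trees on $\{1,\dots,s\}$.
\end{prop}

The proof takes the rest of this Section. For $(g,s)=(0,1)$, the point condition selects one totally ramified cover of an orbit closure. It is unobstructed and has $|w_1|$ automorphisms, so this term is $1$. From now on $(g,s)\neq(0,1)$.

\subsection{The Abel-Jacobi section}
Let $S\coloneqq M^\ct_{g,s+1}$, and let $\cM$ be the compact type locus of $\oM_{g,w}(X)$. The closed strata $S_\Gamma$ of $S$ are indexed by stable trees $\Gamma$ with a genus $g_v$ at each vertex. On a tree, the slopes $u_k$ of the legs and the balancing condition determine the slope of every edge. Balanced maps $h\colon\Gamma\to M_\R$ are thus parametrized by
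\[\sigma_\Gamma\coloneqq\R_{\geqslant0}^{E(\Gamma)}\times M_\R\,,\]
which records the edge lengths and the position of the vertex carrying the leg $0$. These cells glue to $\Sigma\coloneqq\Sigma(S)\times M_\R$, where $\Sigma(S)$ is the cone complex of $S$.

Let $T\coloneqq M\otimes\C^*$. On the universal curve $\pi\colon C\to S$, twist the $T$-torsor $\cO(\sum u_kx_k)$ by the vertical divisors prescribed by the edge slopes. The result $\cL$ has degree zero on every component of every fibre. It defines a section
\[\alpha\colon S\to M\otimes\operatorname{Jac}(C/S)\]
of an abelian scheme. Let $Z\subset S$ be its zero scheme, and $0^!$ the Gysin map of the zero section.

\begin{lem}\label{lem_aj}
There is a log smooth Deligne-Mumford stack $\cX$, proper over $S$ and of dimension $\dim S+2$, such that
\[\cM=Z\times_S\cX\,,\qquad[\cM]^\virt=0^![\cX]\,.\]
Its cone complex is a subdivision of $\Sigma$, with finite index sublattices on the cones.
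\end{lem}

\begin{proof}
A log map to $X$ is a log map to $[X/T]$ together with a trivialization of the associated $T$-torsor. A log map to $[X/T]$ is a family of tropical maps $h$ sending each edge and leg into a cone of the fan. If it lifts to $X$ it is balanced. The lift is stable exactly when the source of $h$ is the coarsest subdivision of the stabilized graph compatible with the fan; see \cite[\S1.3]{RU24}. Let $\cX$ be the stack of such balanced stable maps to $[X/T]$, of compact type, with a trivialization of the torsor \emph{at $x_0$ only}.

Work locally on $S$, so that $x_0^*\cL$ is trivial. Given the stabilized log curve, $h$ is determined by the position of the vertex carrying the leg $0$. This position and the trivialization at $x_0$ amount to a log map from the base to $X$. The remaining conditions are that $h$ has a well-defined combinatorial type with respect to the fan, and that the subdivided edges have integral lengths. The first defines a subdivision of $\Sigma(S)\times\Sigma(X)$, and the second defines finite index sublattices. So $\cX$ is locally the corresponding proper toroidal modification of $S\times X$.

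The torsor associated to $h$ is the pullback of $\cL$, up to a torsor on the base. Its trivialization at $x_0$ therefore extends to the curve if and only if $\alpha=0$, and then uniquely. Hence $\cM=Z\times_S\cX$.

The log tangent bundle of $X$ is $M\otimes\cO_X$, so the obstruction theory of $\cM$ over the stack of maps to $[X/T]$ is given by $M\otimes R\pi_*\cO$ \cite{AW18}. Its degree zero part is the relative tangent bundle of $\cX$ over that stack. Relative to $\cX$ there remains $M\otimes R^1\pi_*\cO$, which receives the obstruction to keeping $\cL$ trivial. This is the obstruction theory pulled back from the zero section of $M\otimes\operatorname{Jac}(C/S)$.
\end{proof}

\subsection{Point conditions}
For $1\leqslant k\leqslant s$, the character $\langle-,w_k\rangle$ of $T$ restricts to a map of degree $|w_k|$ from the target of $\ev_k$ to $\PP^1$. Composing gives a log morphism $\mu\colon\cM\to(\PP^1)^s$ with $\mu^*(\pt)=\prod_k|w_k|\ev_k^*(\pt)$. Its tropicalization is induced by
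\[\bar\mu\colon\Sigma\to\R^s\,,\qquad\bar\mu_k(h)=\langle h(v_k),w_k\rangle\,,\]
where $v_k$ is the vertex carrying the leg $k$. The restriction $\bar\mu_\Gamma$ to $\sigma_\Gamma$ is integral linear, and $\bar\mu(h)=\theta$ says that each leg $k\geqslant 1$ lies in $L_{\{k\}}$.

\begin{lem}\label{lem_strata}
The pushforward of $\mu^*(\pt)\cap[\cM]^\virt$ to $S$ is
\[\sum_\Gamma|\det\bar\mu_\Gamma|\;\alpha^*[0]\cap[S_\Gamma]\,,\]
summed over the trees $\Gamma$ with $s-2$ edges such that $\theta\in\bar\mu(\sigma_\Gamma)$.
\end{lem}

\begin{proof}
Choose a smooth toric modification $Q\to(\PP^1)^s$ such that $\bar\mu$ maps each cone of $\cX$ onto a union of cones of $Q$. Subdivide $\cX$ by the preimages of the cones of $Q$. This gives a proper birational $\cX'\to\cX$, each cone of $\cX'$ maps onto a cone of $Q$, and $\mu$ lifts to $Z\times_S\cX'\to Q$.

The vector $\theta$ is interior to a maximal cone $\kappa$ of $Q$. Write the point class of $Q$ as the product of the $s$ toric divisors of $\kappa$. Composed with $\bar\mu$, their piecewise linear functions define effective Cartier divisors $W_1,\dots,W_s$ on all of $\cX'$. On $Z\times_S\cX'$, the line bundles $\cO(W_k)$ are the pullbacks of those of the toric divisors. As $0^!$ commutes with Chern classes and proper pushforward, the class we want is $\alpha^*[0]$ times the pushforward of $W_1\cdots W_s$ from $\cX'$ to $S$.

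A stratum of $\cX'$ lies in every $W_k$ exactly when its cone $\tau$ maps onto $\kappa$. If $\tau$ is minimal with this property, the map $\tau\to\kappa$ is bijective, since otherwise the fibre over $\theta$ would meet a proper face. So the $W_k$ meet properly, along the strata of these minimal cones. The multiplicity is $[\Z^s:\bar\mu(N_\tau)]$, where $N_\tau$ is the lattice of $\tau$.

Let $\sigma_\Gamma$ be the smallest cell containing such a $\tau$, so that $|E(\Gamma)|\geqslant s-2$. The stratum of $\tau$ has dimension $\dim S+2-s$ and maps to $S_\Gamma$. It pushes forward to zero unless $|E(\Gamma)|=s-2$. In that case its degree over $S_\Gamma$ is $1/[\Z^{E(\Gamma)}\times M:N_\tau]$, and the product with the multiplicity is $|\det\bar\mu_\Gamma|$.

Conversely, let $\Gamma$ be as in the statement. Since $\theta$ lies in no rational hyperplane, $\bar\mu_\Gamma$ is invertible and $\bar\mu_\Gamma^{-1}(\theta)$ is interior to a maximal cone of the subdivision of $\sigma_\Gamma$. So $\Gamma$ arises from exactly one $\tau$.
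\end{proof}

For $s=1$ the sum is empty, which finishes that case. Assume $s\geqslant2$.

\begin{lem}\label{lem_det}
The trees in Lemma \ref{lem_strata} are the $\theta$-trees on $\{1,\dots,s\}$, with the genus distributed arbitrarily among the vertices. For each of them, $|\det\bar\mu_\Gamma|=\prod_vd_v$.
\end{lem}

\begin{proof}
Stretching an edge of slope zero, or sliding a bivalent vertex along its line, does not change $\bar\mu$. As $\bar\mu_\Gamma$ is invertible, $\Gamma$ has neither, and all valences are at least $3$. The $s-1$ valences add up to $(s+1)+2(s-2)$, so they all equal $3$. Thus $\bar\mu_\Gamma^{-1}(\theta)$ is a $\theta$-tree. The converse is clear.

For $s=2$ the determinant is $\pm\langle w_1,w_2\rangle$. For $s>2$, take a vertex $v$ carrying two legs other than $0$, say $1$ and $2$, and let $l$ be the length of its edge. Replace the coordinate $\bar\mu_2$ by $\bar\mu_1+\bar\mu_2$. Then $l$ appears only in $\bar\mu_1$, with coefficient $\pm d_v$. The complementary minor is the determinant for the tree in which the two legs are merged into one, with vector $w_1+w_2$. We conclude by induction.
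\end{proof}

\subsection{The vertex}
For $a,b\in M$, let $\alpha_{a,b}$ be the Abel-Jacobi section on $M^\ct_{g,3}$ for the slopes $(-a-b,a,b)$. Let $\Phi_g(a,b)$ be the integral of $(-1)^g\lambda_g$ over any extension of $\alpha_{a,b}^*[0]$ to $\oM_{g,3}$. It is well defined by Lemma \ref{lem_ct}.

\begin{lem}\label{lem_vertex}
We have $\Phi_g(a,b)=c_g\langle a,b\rangle^{2g}$ for constants $c_g$, with $c_0=1$ and $c_1=-1/24$.
\end{lem}

\begin{proof}
Hain's formula \cite{Hai13,GZ14} states the following. For integers $a_k$ with sum zero, the pullback of the zero section of the Jacobian along $\cO(\sum a_kx_k)$ equals $\Theta^g/g!$ on the compact type locus, where the divisor class $\Theta$ is a quadratic form in the $a_k$.

In a basis of $M$, the class $\alpha_{a,b}^*[0]$ is a product of two such pullbacks. So $\Phi_g$ is a homogeneous polynomial of degree $4g$ in $(a,b)$. It is invariant under $SL_2(\Z)$, which acts on $M\otimes\operatorname{Jac}$ preserving the zero section (compare \cite{HPS19}). By Zariski density it is $SL_2(\C)$-invariant, hence a polynomial in $\langle a,b\rangle$.

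Clearly $c_0=1$. For $g=1$, let $(a,b)$ be a basis. Then $\alpha_{a,b}$ induces a proper birational map from $M^\ct_{1,3}$ to the fibre square of the universal elliptic curve. So $\alpha_{a,b}^*[0]$ pushes forward to $[M_{1,1}]$, and $c_1=-\int_{\oM_{1,1}}\lambda_1$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop_toric}]
For $\Gamma$ trivalent, the gluing map $\prod_vM^\ct_{g_v,3}\to S_\Gamma$ has degree one. On its source, the Jacobian and the Hodge bundle split according to the vertices, and the component of $\alpha$ at $v$ is the Abel-Jacobi section for the three slopes at $v$. Put $F(x)\coloneqq\sum_gc_gx^{2g+1}$. Lemmas \ref{lem_ct}, \ref{lem_strata}, \ref{lem_det} and \ref{lem_vertex} give
\[\Ntor(w)=\sum_{\theta\text{-trees}}\ \prod_vF(d_v\hbar)\,.\]

It remains to show that $F(x)=2\sin(x/2)$. We use that the left side does not depend on $\theta$, for $w=((1,0),(0,1),(1,2))$. If $L_{\{3\}}$ passes above $L_{\{1\}}\cap L_{\{2\}}$, there is one $\theta$-tree: the legs $1,3$ merge first, and the $d_v$ are $2,2$. If it passes below, there are two: either $1,2$ merge first and the $d_v$ are $1,1$, or $2,3$ merge first and they are $1,3$. Hence
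\[F(x)^2+F(x)F(3x)-F(2x)^2=0\,.\]
For $g\geqslant2$, the coefficient of $x^{2g+2}$ is $(5+3^{2g+1}-2^{2g+3})c_g$ plus a polynomial in $c_0,\dots,c_{g-1}$, and the bracket is positive. So $c_0$ and $c_1$ determine $F$. The series $2\sin(x/2)=x-x^3/24+\cdots$ solves the equation, and therefore equals $F$.
\end{proof}

\section{Degeneration from log Calabi-Yau to toric}\label{sec_deg}

We return to the notation of Section \ref{sec_cy}. We express $\sN_p$ through toric invariants and some unknown series, and then determine the unknowns.

\subsection{Degeneration formula: statement}

\begin{prop}\label{prop_deg}
There are series $\sR_{r,\ell}\in\Q(\!(\hbar)\!)$ for $r,\ell\geqslant1$, with $\sR_{1,1}\neq0$, such that for all $\fm$, $\fr$ and $p\in P_\fr$,
\[\sN_p=\sum_{s\geqslant1}\frac1{s!}\sum_{(j_k,\ell_k)}
\Ntor(r_{j_1}\ell_1m_{j_1},\dots,r_{j_s}\ell_sm_{j_s})\prod_{k=1}^s\sR_{r_{j_k},\ell_k}\,.\]
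The inner sum is over sequences of $s$ pairs with $\ell_k\geqslant1$ and $\sum_{k:\,j_k=j}r_j\ell_k=p_j$ for all $j$.
\end{prop}

\subsection{Degeneration set-up}
We use the family of \cite[\S5]{GPS10}. Blow up $D\times\{0\}$ in $X\times\A^1$. The strict transform of $D\times\A^1$ is again $D\times\A^1$, and we blow up its subschemes $r_jb_j\times\A^1$. This gives a smooth orbifold $\cY$, with maps to $X$ and $\A^1$ and reduced exceptional divisors $\cE_j$. Its log structure is defined by the central fibre and the strict transform of $(D\cup B)\times\A^1$.

The general fibre is $Y$. The central fibre is $\cY_0=X\cup_DV$, where $V\to D$ is a disjoint union of blown-up ruled surfaces. It has a section $D_0$, glued to $D$, and a disjoint section $D_\infty$ in the horizontal boundary. The fibre over $b_j$ is $C_j\cup E_j$, with $C_j\cdot E_j=1/r_j$. The curve $C_j$ meets $D_0$ but not $D_\infty$, and $E_j$ meets $D_\infty$ but not $D_0$. All other fibres are smooth.

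By deformation invariance, $N_{g,p}$ may be computed on $\oM_{g,p}(\cY_0)$. Here the curve class is prescribed by its degrees on the $\cE_j$ and on the horizontal boundary.

\subsection{Curves of compact type avoid the corners}

\begin{lem}\label{lem_corner}
Let $f$ be a stable log map of compact type, of one of the following kinds:
\begin{enumerate}
\item[(a)] a map to a fibre of $\cY$, with one marked point, of contact order $\ell_pm_p$;
\item[(b)] a map to $X$ with at least one marked point, whose contact orders are non-zero and along $D$, and with at most one marked point mapping to $B$.
\end{enumerate}
Then the image of $f$ in $X$ is disjoint from $B$.
\end{lem}

\begin{proof}
Take a general member of the family of tropical curves of $f$, with underlying tree $\Gamma$. Each component $W$ of the boundary of $\cY$, or of $X$ in case (b), gives a function $h_W\geqslant0$ on $\Gamma$, affine on edges and legs. It is positive on a vertex, open edge or open leg exactly when the corresponding component, node or marked point maps into $W$. Its outgoing slopes at a vertex $v$ of class $\beta_v$ add up to $\beta_v\cdot W$ \cite[Proposition 1.15]{GS13}.

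Let $n_W\in M$ record the orders of the characters of $T$ along $W$, and put $h\coloneqq\sum_Wh_Wn_W$. It maps each edge and leg into a cone of the fan of $X$. Let $\Lambda$ be the union of the closed rays corresponding to $D$. We must show that $h(\Gamma)\subset\Lambda$.

Divisors of characters are principal, and their orders along $\cE_j$ are given by $-r_jm_j$. So the outgoing slopes $u_e$ of $h$ at $v$ satisfy
\[\sum_{e\ni v}u_e=\sum_jr_j(\beta_v\cdot\cE_j)\,m_j\,,\]
with right side zero in case (b). If $\beta_v\cdot\cE_j\neq0$, the component meets $\cE_j$, which lies over $b_j$, and so $h(v)\in-\R_{\geqslant0}m_j$. Therefore $\sum_e\langle h(v),u_e\rangle=0$ at every vertex, and $\sum_eu_e=0$ whenever $h(v)\notin\Lambda$.

The moment $\langle h,u_e\rangle$ is constant along each oriented edge or leg. It thus defines a flow on $\Gamma$, conserved at every vertex. It vanishes on all legs but at most one, because the leg of a marked point outside $B$ lies in $\Lambda$. Such a flow on a tree is zero. Hence each edge and leg lies in a single ray from the origin. In particular all legs lie in $\Lambda$.

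If $h(\Gamma)\not\subset\Lambda$, some vertex lies outside $\Lambda$. Choose such a vertex farthest from the origin. It has no leg and no edge pointing away from the origin, so by balancing all its edges are contracted. The same then holds for its neighbours, and so for all vertices. This is impossible, since $\Gamma$ has a leg.
\end{proof}

\subsection{Proof of the degeneration formula}
We recall the usual formula for a degeneration along a smooth divisor.

\begin{thm}[Li]\label{thm_li}
Let $\cW\to\A^1$ be a projective family with smooth total space, smooth away from $0$, whose central fibre is the transverse union of two smooth parts along a smooth divisor $D$. We allow a relative divisor, smooth over $\A^1$ and disjoint from $D$, and orbifold structure away from these divisors. For fixed discrete data,
\[[\oM(\cW_0)]^\virt=\sum_G\frac{\prod_e\ell_e}{|\Aut G|}\,\Delta^!\prod_v[\oM_v]^\virt\]
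after pushforward to the image of $\oM(\cW_0)$ in the stack of ordinary stable maps. Here $G$ runs over the connected bipartite graphs distributing the discrete data among the two parts, $\ell_e$ is the contact order along $D$ of the edge $e$, $\oM_v$ is the space of relative maps of the vertex $v$, and $\Delta$ is the product over the edges of the diagonals of $D$.
\end{thm}

This is due to Li \cite{Li02}, and to Abramovich and Fantechi \cite[\S5]{AF16} for orbifolds. For stable log maps, see \cite[Theorem 1.1]{AMW14} and \cite[Theorem 1.5]{KLR23}. These references do not write out the relative divisor, which takes no part in the splitting along $D$. The form for pairs is the one applied to the family $\cY$ in \cite[\S5]{GPS10}.

\begin{proof}[Proof of Proposition \ref{prop_deg}]
Remove $B$ from the log structure of $\cY$, so that Theorem \ref{thm_li} applies. Restrict the formula to the open locus of maps which are of compact type and avoid $B$. By Lemma \ref{lem_corner}(a), the left side becomes the virtual class of the compact type locus of $\oM_{g,p}(\cY_0)$. On the right side, only trees $G$ remain, and their $V$-vertices map to fibres of $V\to D$.

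Call \emph{root} the $V$-vertex carrying the marked point. It has an edge, for otherwise its class would be a positive multiple of some $E_j$, contradicting $p_j\geqslant0$. Any other $V$-vertex has degree zero on $D_\infty$. It therefore covers some $C_j$, and all its evaluation maps are constant, equal to $b_j$. Its degree on $E_j$ is an integer $\ell$, as there are no orbifold markings \cite[Theorem 7.2.1]{AGV08}. So its class is $r_j\ell\,C_j$.

For each $X$-vertex, now let $\oM_v$ denote the space of log maps for the full toric boundary. At most one of its edges leads to the root, and the others are attached at points $b_j$. By Lemma \ref{lem_corner}(b), the compact type locus of the resulting fibre product is exactly the open locus under consideration. Lemma \ref{lem_ct} gives
\[N_{g,p}=\sum_G\frac{\prod_e\ell_e}{|\Aut G|}
\int_{\prod_v[\oM_v]^\virt}\prod_v(-1)^{g_v}\lambda_{g_v}\prod_e\ev_e^*(\pt\times1+1\times\pt)\,.\]

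A $V$-vertex with $n_v$ contact points has virtual dimension $g_v+n_v-1$, so it must receive $n_v-1$ point classes.

A $V$-vertex other than the root can receive none, so it is a leaf. For $r=r_j$, let $\sR_{r,\ell}$ be the series $\sum_g\hbar^{2g-1}\int(-1)^g\lambda_g$ of a leaf of class $r\ell\,C_j$. It depends only on $r$ and $\ell$, because a neighbourhood of $C_j$ in $(V,D_0)$ depends only on $r$. For $r=1$, the curve $C_j$ is a $(-1)$-curve, so $\sR_{1,1}=\hbar^{-1}+\cdots$.

The evaluation maps of the root to $D$ all coincide, so it can receive at most one point class. It thus has exactly one edge, and it takes the point class of that edge. A general point forces it to cover a smooth fibre, so this edge has contact order $\ell_p$. The trivial normal bundle of the fibre contributes a second factor $(-1)^{g_v}\lambda_{g_v}$, which leaves only $g_v=0$. The integral is then $1/\ell_p$, and cancels the factor of the edge.

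It follows that $G$ has a single $X$-vertex, joined to the root and to $s\geqslant1$ further leaves. This vertex takes the point classes of the $s$ leaves. Together with their edge factors, it contributes $\Ntor$. Ordering these leaves replaces $1/|\Aut G|$ by $1/s!$. The powers of $\hbar$ agree because $g=\sum_vg_v$.
\end{proof}

\subsection{Multiple covers}

\begin{prop}\label{prop_covers}
For all $r,\ell\geqslant1$, we have $\displaystyle\sR_{r,\ell}=\frac{(-1)^{\ell-1}}{2\ell\sin(r\ell\hbar/2)}$.
\end{prop}

\begin{proof}
Take $\fm=((1,0),(0,1))$, $\fr=(r,1)$ and $p=(rd,1)$ with $d\geqslant0$. We compute $\sN_p$ in two ways.

For one vertical and several horizontal lines, there is exactly one $\theta$-tree: the vertical leg absorbs the horizontal ones from bottom to top. Propositions \ref{prop_toric} and \ref{prop_deg} therefore give
\begin{equation}\label{eq_test}
\sum_{d\geqslant0}\sN_{(rd,1)}\,t^d
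=\sR_{1,1}\exp\Big(\sum_{\ell\geqslant1}2\sin(r\ell\hbar/2)\,\sR_{r,\ell}\,t^\ell\Big)\,.
\end{equation}

Next, we list the maps of compact type. Let $\zeta,\eta$ be the characters dual to the basis $(-m_1,-m_2)$. They identify $X\setminus(B\cup D_\out)$ with $\A^2\setminus\{0\}$, and they have poles of orders $rd$ and $1$ along $D_\out$. We may take $b_1=(0,1)$ and $b_2=(1,0)$. Then $Y\setminus\partial Y$ contains no complete curve, and the functions
\[\zeta\,,\qquad\eta\,,\qquad(1-\eta)^r/\zeta\,,\qquad(1-\zeta)/\eta\]
are regular on it.

By Lemma \ref{lem_corner}(a), a map of compact type avoids $B$, so its image contains no component of $\partial Y$. As $\beta_p\cdot\partial Y=1$, it has exactly one non-constant component, which meets $\partial Y$ once, transversally, on $D_\out$. On this component $\eta$ has a single simple pole, so it is a coordinate on $\PP^1$. Then $\zeta$ is a polynomial in $\eta$ of degree $rd$, which divides $(1-\eta)^r$ and takes the value $1$ at $\eta=0$. Hence
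\[\zeta=(1-\eta)^{rd}\quad\text{and}\quad d\in\{0,1\}\,.\]
By Lemma \ref{lem_ct}, $\sN_{(rd,1)}=0$ for $d\geqslant2$.

For $d=0$ and for $d=1$, this equation defines a smooth rational curve in $Y$. It misses the orbifold point, where $\zeta$ and $(1-\eta)^r/\zeta$ both vanish. By adjunction it is a $(-1)$-curve. In both cases the compact type locus is thus that of the space of degree one log maps to $(\PP^1,\infty)$, with virtual class multiplied by the Euler class of $R^1\pi_*f^*\cO(-1)$. So $\sN_{(r,1)}=\sN_{(0,1)}$.

Dividing \eqref{eq_test} by its constant term $\sR_{1,1}\neq0$, we find that the exponential equals $1+t$. Taking logarithms gives the result.
\end{proof}

\section{Scattering and tropical curves}\label{sec_tropical}

In this Section we show, by the perturbation method of \cite{GPS10,FS15}, that the toric invariants are the Taylor coefficients of consistent completion.

\begin{prop}\label{prop_scattering}
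Let $a_u\in\fm_R$, for $u\in M\setminus\{0\}$, be almost all zero modulo each power of $\fm_R$. Place $a_ue_u$ on the incoming ray $-\R_{\geqslant0}u$. The sum of the outgoing Hamiltonians of the consistent completion is
\[\sum_{s\geqslant1}\frac1{s!}\sum_{w_1+\dots+w_s\neq0}\Ntor(w)\,a_{w_1}\cdots a_{w_s}\,e_{w_1+\dots+w_s}\,.\]
\end{prop}

\begin{proof}
By functoriality, we may take the non-zero $a_u$ to be finitely many independent variables. Every Taylor coefficient is detected by choosing a tuple $w$, substituting $a_u=\sum_{k:\,w_k=u}\epsilon_k$ with $\epsilon_k^2=0$, and extracting the coefficient of $\epsilon_1\cdots\epsilon_s$. So take the incoming Hamiltonians $\epsilon_ke_{w_k}$. As $\Ntor$ is symmetric, we must show that this coefficient of the outgoing sum is $\Ntor(w)e_{w_1+\dots+w_s}$, or zero if $\sum_kw_k=0$.

We use the lines of Section \ref{sec_trees}. At a general point $y\in L_I$, place the Hamiltonian
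\[\hat H_I(y)\coloneqq\omega_I(y)\Big(\prod_{k\in I}\epsilon_k\Big)e_{w_I}\,,\]
where $\omega_I(y)$ is the total weight of the $\theta$-trees on $I$ whose leg $0$ passes through $y$. We claim that a small loop around any intersection point $y$ of the lines gives the identity.

Suppose that no two of the sets $I$ with $y\in L_I$ are disjoint. Then the Hamiltonians at $y$ commute, since $\epsilon_k^2=0$. None of them jumps at $y$, since no tree has a vertex there. The claim follows.

Otherwise, by Lemma \ref{lem_generic}, these sets are $J$, $K$ and $J\sqcup K$, say with $\langle w_J,w_K\rangle>0$. The Hamiltonians $\hat H_J$ and $\hat H_K$ do not jump at $y$. A tree on $J\sqcup K$ with last vertex $y$ is a pair of trees on $J$ and $K$ whose legs $0$ pass through $y$. By \eqref{eq_bracket}, $\hat H_{J\sqcup K}$ therefore jumps by $[\hat H_J,\hat H_K]$. It commutes with $\hat H_J$ and $\hat H_K$, so the loop gives conjugation by
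\[e^{-\hat H_K}e^{-\hat H_J}e^{\hat H_K}e^{[\hat H_J,\hat H_K]}e^{\hat H_J}=1\,.\]

A large loop thus gives the identity too. It meets the lines in the order of their directions, up to reordering parallel lines, whose Hamiltonians commute. So the ends of the lines, translated to the origin, form a consistent scattering diagram. At the incoming end of $L_I$, the Hamiltonian is $\epsilon_ke_{w_k}$ if $I=\{k\}$, and zero otherwise. This diagram is therefore the completion we want. At the outgoing end, $\omega_I$ is the total weight of all $\theta$-trees on $I$. For $I=\{1,\dots,s\}$ this is $\Ntor(w)$, by Proposition \ref{prop_toric}. If $\sum_kw_k=0$, this line is absent.
\end{proof}

\section{End of the proof of Theorem \ref{thm_main}}\label{sec_end}

By Proposition \ref{prop_covers}, the incoming Hamiltonians \eqref{eq_in} are $\sum_\ell\sR_{r_j,\ell}\,t_j^{r_j\ell}e_{r_j\ell m_j}$. Apply Proposition \ref{prop_scattering} with
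\[a_u=\sum_{(j,\ell):\ r_j\ell m_j=u}\sR_{r_j,\ell}\,t_j^{r_j\ell}\,.\]
In the sum of the outgoing Hamiltonians, the coefficient of $t_1^{p_1}\cdots t_n^{p_n}e_{\ell_pm_p}$ is then the right side of the formula of Proposition \ref{prop_deg}, that is, $\sN_p$. Collecting the terms of direction $m$, we obtain
\[\hat H_m=\sum_{p\in P_\fr,\ m_p=m}\sN_p\,t_1^{p_1}\cdots t_n^{p_n}\,e_{\ell_pm}\,.\]
Since $e_a=-i\hat z^a$, this is Theorem \ref{thm_main}. \qed

\end{document}
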